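\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}

\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medskip}
\def\pf{\noindent {\it Proof.} }
\DeclareMathOperator{\srank}{srank}
\DeclareMathOperator{\ldeg}{ldeg}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\cro}{cr}

\begin{document}

\begin{center}
{\large \bf The srank Conjecture for Skew Schur $Q$-Functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent \textbf{Abstract.} Chen, Dou, Tang and Yang proved Clifford's
conjecture that the lowest degree in the power sum expansion of
$Q_\lambda$ is the srank of $\lambda$, and they observed that this can
fail for skew partitions. We prove it for every skew partition that
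satisfies one of two explicit conditions. One condition holds for almost
all skew partitions with given numbers of parts, and the other holds for
all straight shapes. We also show that, for every skew partition
$\lambda/\mu$ and every odd $r\geq 3$, the lowest degree of
$Q_{r\lambda/r\mu}$ is the srank of $\lambda/\mu$. This gives the
algebraic interpretation of the skew srank that those authors asked for.

\noindent \textbf{MSC2020 Subject Classification:} 05E05, 05A15, 20C25

\section{Introduction}

This paper extends the srank theorem on Schur's $Q$-functions to skew
partitions. Give each power sum $p_k$ degree one, and write $\ldeg f$ for
the lowest degree of a term in the power sum expansion of $f$. We study
the equality
\begin{equation}\label{main}
\ldeg Q_{\lambda/\mu}=\srank(\lambda/\mu),
\end{equation}
where the right side is the least number of bars in a skew bar tableau of
shape $\lambda/\mu$.

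The model for \eqref{main} is Stanley's theorem \cite{stanley} that the
lowest degree of a skew Schur function is the least number of border
strips into which its diagram can be cut. The terms of that degree were
studied further by Clifford and Stanley \cite{cs}. Clifford
\cite{clifford} introduced the srank and conjectured \eqref{main} for
$\mu=\emptyset$, and Chen, Dou, Tang and Yang \cite{cdty} proved his
conjecture. For skew partitions they showed that the left side of
\eqref{main} is at least the right side, and that the inequality is strict
for $(4,3)/(3)$. They computed the skew srank by an algorithm and asked
for an interpretation of it by means of $Q$-functions.

Our first result, Theorem \ref{thm-main}, proves \eqref{main} under either
of two conditions on the set $X$ formed by the numbers $\lambda_i$ and
$-\mu_j$, together with $0$ if this is needed to make $|X|$ even. The
first condition holds whenever no two elements of $X$ add up to $0$, $2$
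or $4$. Hence \eqref{main} is true for almost all skew partitions with
given numbers of parts. The second condition always holds when
$\mu=\emptyset$, so the theorem of \cite{cdty} is a special case.

Our second result, Theorem \ref{thm-dil}, has no condition on the shape.
It states that
$$\srank(\lambda/\mu)=\ldeg Q_{r\lambda/r\mu}\qquad (r=3,5,7,\ldots),$$
where $r\lambda$ is obtained by multiplying each part by $r$. No other
positive integer $r$ has this property.

The proof in \cite{cdty} follows one monomial through a Pfaffian
expansion. For skew shapes the natural leading monomials can cancel, so we
specialize the power sums instead, as was done for Stanley's zrank
conjecture in \cite{yyz,cy}. Our main specialization comes from the series
$\sqrt{1-4z^2}$. Its coefficients count Dyck paths up to a constant
factor, which gives positivity, and its square is a polynomial, which
suppresses the terms of uncontrolled sign. The two terms of that
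polynomial are responsible for the exceptional sums $2$ and $4$. We expect
that only the sum $0$ is a real obstruction, but we have not proved this;
see Conjecture \ref{conj}.

\section{Bar tableaux and matchings}

We follow the notation of \cite{macdonald}. All partitions are strict, and
$\mu\subseteq\lambda$. To \emph{remove a bar} from a partition is to do
one of the following: lower a part by an odd amount to a positive number
that is not already a part; delete an odd part; or delete two parts of
opposite parity. A \emph{skew bar tableau} of shape $\lambda/\mu$ records
a sequence of such removals leading from $\lambda$ to $\mu$, and
$\srank(\lambda/\mu)$ is the least length of such a sequence.

Let $X(\lambda/\mu)$ consist of the parts of $\lambda$, the negatives of
the parts of $\mu$, and the number $0$ if $\ell(\lambda)+\ell(\mu)$ is
odd. A \emph{matching} of a finite multiset of integers is a division of
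it into pairs $(a,b)$, always written with $a\geq b$, such that
$a+b\geq 0$. A pair is \emph{null}, \emph{odd} or \emph{even} according as
its sum is zero, odd, or positive and even. Its \emph{cost} is then $0$,
$1$ or $2$, respectively. A matching of $X$ is \emph{minimal} if its total
cost is as small as possible. We denote this cost by $\rho(X)$, with
$\rho(X)=\infty$ if there is no matching.

The next proposition is a variant of the description of the srank in
\cite[Section 5]{cdty}. We include a direct proof.

\begin{prop}\label{prop-rho}
Let $X=X(\lambda/\mu)$. Then $\srank(\lambda/\mu)=\rho(X)$, and some
minimal matching of $X$ contains all null pairs of $X$.
\end{prop}

\pf Pairing $\lambda_i$ with $-\mu_i$ for $i\leq\ell(\mu)$, and the other
elements arbitrarily, shows that $\rho(X)$ is finite. Suppose that a
matching of a multiset pairs $c$ with $a$ and $-c$ with $b$. We may pair
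$c$ with $-c$ and $a$ with $b$ instead. Since $a+b=(a+c)+(b-c)$, the
result is a matching of no greater cost. This proves the second assertion.
It also shows that adjoining a null pair never changes $\rho$.

Let $\nu'$ arise from $\nu$ by removing a bar. Up to null pairs,
$X(\nu/\mu)$ is the union of $X(\nu'/\mu)$ and one odd pair. This pair is
$(a,-a')$ if $a$ is lowered to $a'$, it is $(a,0)$ if $a$ is deleted, and
it is $(a,b)$ if $a$ and $b$ are deleted. Hence
$\rho(X)\leq\srank(\lambda/\mu)$.

Conversely, take a minimal matching containing all null pairs. Starting
from $\lambda$, treat its other pairs $(a,b)$ one at a time: delete the
parts $a$ and $b$ if $b>0$, delete $a$ if $b=0$, and lower $a$ to $-b$ if
$b<0$. This leads to $\mu$ through strict partitions. An odd pair removes
one bar. For an even pair we have $a-1>|b|$. If $a-1$ is not a current
part, we lower $a$ to $a-1$ and then remove the bar given by $(a-1,b)$.
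Otherwise we take these two steps in the opposite order. In all, $\rho(X)$
bars are removed. \qed

We shall need the following standard fact.

\begin{lem}\label{lem-hankel}
Let $A$ and $A'$ be finite sets of integers. If some bijection
$\sigma:A\to A'$ satisfies $a+\sigma(a)\geq c$ for all $a$, then so does
the order-reversing bijection. If this holds with $c=1$, then
$\det(y_{a+a'})_{a\in A,\,a'\in A'}\neq 0$, where $y_1,y_2,\ldots$ are
indeterminates and $y_n=0$ for $n\leq 0$.
\end{lem}

\pf If $a<b$ and $\sigma(a)<\sigma(b)$, exchange the two images. This does
not decrease the smallest sum, and it strictly decreases
$\sum_a(a+\sigma(a))^2$. The first assertion follows. Moreover, no other
bijection gives the same monomial as the order-reversing one. \qed

A finite set of integers is \emph{reduced} if it has a matching and
contains no null pair. An even pair $(a,b)$ is \emph{inner} if $b>0$ and
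\emph{outer} if $b\leq 0$. The \emph{outer set} of a matching is the union
of its outer pairs. Among the minimal matchings, consider those with the
fewest outer pairs. We call such a matching \emph{extremal} if the sum of
the elements of its outer set is as large as possible.

The operations in the next proof are familiar from discrete convex
analysis \cite{murota}. We write $\wedge$ and $\vee$ for pointwise minimum
and maximum.

\begin{lem}\label{lem-ext}
All extremal matchings of a reduced set $Z$ have the same outer set.
\end{lem}

\pf Let $Z_1$ consist of the positive even and the negative odd elements
of $Z$, and let $Z_2=Z\setminus Z_1$. A pair $(a,b)$ with $b\leq 0$ is odd
exactly when $a$ and $b$ lie in the same class $Z_i$. For $A\subseteq Z$
and integers $x\geq 0$, put
$$h_A(x)=\#\{a\in A: a>0,\ |a|\geq x\}-\#\{a\in A: a\leq 0,\ |a|\geq x\}.$$
The nonpositive elements of $A$ can be paired with distinct positive
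elements of $A$, with positive sums, if and only if $h_A\geq 0$. The sum
of the elements of $A$ is $\sum_{x\geq 1}h_A(x)$.

Encode $S\subseteq Z$ by the functions $U=h_{S\cap Z_1}$ and
$D=-h_{S\cap Z_2}$. Call $S$ \emph{feasible} if
$$-h_{Z_2}\leq D\leq U\leq h_{Z_1}\quad\mbox{and}\quad U(0)=D(0).$$
In that case put $m=U(0)$ and
$$c(S)=\tfrac12\big(|Z|+|S|+|\delta-2m|\big),\qquad
\mbox{where }\delta=h_{Z_1}(0)-h_{Z_2}(0).$$
Note that $\delta$ is even, because $|Z|$ is even.

The outer set $S$ of any matching is feasible, since $h_S\geq0$,
$h_S(0)=0$ and $h_{Z_i\setminus S}\geq 0$. The pairs of positive numbers
in the matching cover $h_{Z_1}(0)-m$ even and $h_{Z_2}(0)+m$ odd elements.
So there are at least $|\delta-2m|/2$ inner pairs, and the cost is at
least $c(S)$.

Conversely, let $S$ be feasible. Pair the nonpositive elements of $S$ with
its positive elements, pair the other nonpositive elements within their
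classes, and pair what remains with as few even pairs as possible. The
cost is at most $c(S)$, with equality only if all pairs in $S$ are even.
Hence $\rho(Z)=\min c(S)$, and the minimizers are exactly the outer sets
of the minimal matchings. In particular,
\begin{equation}\label{half}
|S\cap Z_1|=|S\cap Z_2|\quad\mbox{for every minimizer }S.
\end{equation}

Let $S$ and $S'$ be the outer sets of two extremal matchings, with data
$(U,D,m)$ and $(U',D',m')$, where $m\leq m'$. The elements of $Z$ have
distinct absolute values. Therefore the functions $h_A$ with
$A\subseteq Z_i$ are exactly those which vanish for large $x$ and whose
increment at each $x$ is either $0$ or that of $h_{Z_i}$. It follows that,
for $s\in\{0,1\}$, the pairs of functions
$$\big((U+s)\wedge U',\ (D+s)\wedge D'\big),\qquad
\big(U\vee(U'-s),\ D\vee(D'-s)\big)$$
encode feasible sets $S_1$ and $S_2$. These two pairs add up to
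$(U+U',D+D')$, so $|S_1|+|S_2|=|S|+|S'|$.

Since $|S|=|S'|$, we have $|\delta-2m|=|\delta-2m'|$. If $m<m'$, then
$\delta=m+m'$ and $m'-m\geq 2$. The choice $s=1$ replaces $m,m'$ by
$m+1,m'-1$ and gives $c(S_1)+c(S_2)<2\rho(Z)$, which is impossible. Thus
$m=m'$.

Now take $s=0$. Both $S_1$ and $S_2$ are minimizers with the same value
$m$, so both have size $|S|$. The set $(S_2\cap Z_1)\cup(S_1\cap Z_2)$ is
encoded by $(U\vee U',D\wedge D')$ and is feasible. By \eqref{half} it
also has size $|S|$, so it is a minimizer. The sum of its elements is
$\sum_{x\geq1}\big((U\vee U')(x)-(D\wedge D')(x)\big)$. By extremality
this exceeds neither the sum of $S$ nor that of $S'$. Hence $U=U'$ and
$D=D'$. \qed

\begin{cor}\label{cor-ext}
Let $Z$ be reduced. For each minimal matching of $Z$, form the union of
all its even pairs. Among the sets so obtained, exactly one has the
largest sum.
\end{cor}

\pf Call a permutation $\sigma$ of $Z$ admissible if $a+\sigma(a)\geq 0$
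for all $a$. Let $S_\sigma=\{a: a\equiv\sigma(a) \pmod 2\}$, and give
$\sigma$ the cost $|Z|+|S_\sigma|$. For large $M$, the set
$$\{3a+M+2:a\in Z\}\cup\{3a-M:a\in Z\}$$
is reduced. Its matchings correspond to the admissible permutations, with
the same costs, and all their even pairs are outer. Among the cheapest
admissible permutations, choose $\sigma$ to maximize
$\sum_{a\in S_\sigma}(a+\sigma(a))$. By Lemma \ref{lem-ext}, the sets
$S=S_\sigma$ and $\sigma(S)$ do not depend on this choice. Since
$\sigma^{-1}$ is another choice, $\sigma(S)=S$.

By Lemma \ref{lem-hankel}, we may take $\sigma$ to be the involution which
reverses the order on the even elements of $S$, on the odd elements of
$S$, and between the even and the odd elements of $Z\setminus S$. As $|Z|$
is even, $\sigma$ has either no fixed points or two of opposite parity.
Two such fixed points would be nonnegative, and exchanging them would
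lower the cost. So $\sigma$ is a matching.

The cost of any matching doubles when it is regarded as a permutation.
Hence $\sigma$ is a minimal matching, and every minimal matching is a
cheapest admissible permutation. The set $S$ is therefore the required
one. \qed

\section{Dyck paths and Pfaffians}

For a skew-symmetric matrix $B$ on an ordered set of even size, we have
$$\Pf(B)=\sum_\pi(-1)^{\cro(\pi)}\prod B_{uv}.$$
Here $\pi$ runs over the divisions of the set into pairs, the product is
over the pairs of $\pi$ with $u$ preceding $v$, and $\cro(\pi)$ counts
crossings. Reordering the set changes only the sign of $\Pf(B)$. If $\pi$
is the union of pairings $\pi_1,\pi_2$ of two complementary subsets, then
\begin{equation}\label{split}
(-1)^{\cro(\pi)}=\pm(-1)^{\cro(\pi_1)}(-1)^{\cro(\pi_2)},
\end{equation}
with a sign that depends only on the two subsets.

Pfaffians that count disjoint paths were studied by Stembridge
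\cite{stembridge}. We use a theorem of Ciucu, in which $\mathrm{M}(G)$
denotes the number of perfect matchings of a graph $G$.

\begin{thm}[{\cite[Theorem 2.1]{ciucu}}]\label{thm-ciucu}
Let $v_1,\ldots,v_{2k}$ lie in this cyclic order on a face of a planar
graph $G$. Let $A$ be the skew-symmetric matrix with
$A_{ij}=\mathrm{M}(G\setminus\{v_i,v_j\})$ for $i<j$. Then
$$\Pf(A)=\mathrm{M}(G)^{k-1}\,\mathrm{M}(G\setminus\{v_1,\ldots,v_{2k}\}).$$
\end{thm}

Our paths have steps $(1,1)$ and $(1,-1)$ and stay in the half-plane
$y\geq 0$. A path may be a single point. Let $d_n$ be the number of paths
from $(0,0)$ to $(n,0)$. Thus $d_{2n}$ is the $n$th Catalan number, and
$d_n=0$ if $n$ is odd or negative. For $a>b\geq 2$ of the same parity, put
$$\Omega(a,b)=\sum_{b\leq k<a}d_{k-3}\,d_{a+b-k-3}.$$
This number is positive, and the Catalan recurrence gives
$\Omega(a,2)=d_{a-2}$.

\begin{lem}\label{lem-two}
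For $b\geq 3$, the number $\Omega(a,b)$ counts the pairs of disjoint paths
that start at $(3,y)$ and $(3,y+2)$ for some $y\geq 0$ and end at $(b,0)$
and $(a,0)$.
\end{lem}

\pf Let $e_0,e_1,\ldots$ be orthonormal vectors. Put $Te_y=e_{y+1}$,
$J=T+T^t$ and $K=T^2-(T^t)^2$. The coordinate $W_n(y)$ of $W_n=J^ne_0$
counts the paths of $n$ steps from height $y$ to height $0$. By the
Lindstr\"om--Gessel--Viennot lemma \cite{gv}, the required number is
$R(a-3,b-3)$, where
$$R(m,n)=\sum_{y\geq0}\big(W_m(y+2)W_n(y)-W_m(y)W_n(y+2)\big)=W_m^tKW_n.$$
From $T^tT=1$ and $TT^t=1-e_0e_0^t$ we get $JK-KJ=e_1e_0^t+e_0e_1^t$.
Hence, for $m\geq n+2$,
$$R(m,n)-R(m-1,n+1)=d_md_n+d_{m-1}d_{n+1}.$$
Since $R(n,n)=0$, induction on the even number $m-n$ gives
$R(m,n)=\sum_{n\leq j<m}d_jd_{m+n-j}$. \qed

Let $P$ and $N$ be finite sets of integers, one consisting of even numbers
and the other of odd numbers, with $|P|+|N|$ even. For $\theta\geq 0$ we
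define a skew-symmetric matrix $B=B_\theta(P,N)$ on $P\cup N$. It vanishes
on $N\times N$. For $t\in N$ and $a\in P$, and for $b<a$ in $P$, we set
$$B_{ta}=\begin{cases}d_{a+t-3},& a+t\neq 1,\\ -\theta,& a+t=1,\end{cases}
\qquad
B_{ba}=\begin{cases}\Omega(a,b),& b\geq 2,\\ \theta d_{a-3},& b=1,\\
0,& b\leq 0.\end{cases}$$

\begin{lem}\label{lem-pos}
If the expansion of $\Pf(B_\theta(P,N))$ has a nonzero term, then
$\Pf(B_\theta(P,N))\neq 0$.
\end{lem}

\pf Take the lattice points $v=(x,y)$ in a large rectangle, with $y\geq 0$
and with $x+y$ of the parity assigned to $P$. Replace each $v$ by a short
horizontal edge with left end $v^-$ and right end $v^+$. Join $v^+$ to
$w^-$ for each step from $v$ to $w$, and join $(3,y)^-$ to $(3,y+2)^-$ by
a vertical edge. This gives a planar graph $G$.

Identify $a\in P$ with the \emph{sink} $(a,0)^+$, and $t\in N$ with the
\emph{source} $(3-t,0)^-$. These vertices lie on the outer face, and we
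order them from left to right. We show in three steps that $\Pf(B)\geq 0$
in this order, with strict inequality if there is a nonzero term.

\medskip
\noindent\textbf{Step 1.} Let $B'$ be obtained from $B$ by replacing with
zero the entries with $a+t=1$ and those with $b\leq 2$.

Delete some sources and sinks from $G$. A perfect matching of the
remaining graph amounts to a set of disjoint vertical edges and a family
of disjoint paths. The paths start at the deleted sources and at both ends
of these vertical edges, and they end at the deleted sinks. Each point on
no path is covered by its horizontal edge. In particular
$\mathrm{M}(G)=1$. Using Lemma \ref{lem-two} for two sinks, we see that
$B'_{uv}=\mathrm{M}(G\setminus\{u,v\})$ whenever $u$ precedes $v$. By
Theorem \ref{thm-ciucu}, $\Pf(B')$ counts the path families for $P\cup N$,
so it is nonnegative.

Suppose that $\Pf(B')$ has a nonzero term. We construct one such family.
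Read the sources as opening brackets and the sinks as closing brackets.
The nonzero term pairs each source with a later sink, and each sink
$a\leq 2$ with an earlier source. Hence every opening bracket is closed,
and the unmatched sinks $a_1<\cdots<a_{2c}$ are at least $3$.

Join each matched pair of brackets by its \emph{tent}, the path that first
rises and then falls. For $(b,a)=(a_{2i-1},a_{2i})$, let one path fall
from $(3,b-3)$ to $(b,0)$. Let a second path fall from $(3,b-1)$ to
$(b+1,1)$ and then follow the tent over $[b,a]$. These two paths lie in
the strip $b\leq x+y\leq a$. No matched pair of brackets encloses $a$ or
$b$, so the only other paths in this strip are the tents between $b$ and
$a$. Those lie strictly below the tent over $[b,a]$. The tents of matched
pairs are also disjoint from one another. Thus $\Pf(B')>0$.

\medskip
\noindent\textbf{Step 2.} Let $B''$ be obtained from $B'$ by restoring the
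entries with $b\leq 2$. Nothing changes unless $P$ contains a number
$b_0\in\{1,2\}$. In that case put $t_0=b_0-1$. The source associated with
$t_0$ is next to the sink $b_0$ on the axis. The restored entries are
$B_{b_0a}=\theta'd_{a+t_0-3}$ for $a>b_0$, where $\theta'=\theta$ if
$b_0=1$ and $\theta'=1$ if $b_0=2$. Linearity in the row and column $b_0$
gives
\begin{equation}\label{step2}
\Pf B''(P,N)=\Pf B'(P,N)+\theta'\Pf B'(P\setminus\{b_0\},N\cup\{t_0\}).
\end{equation}
If $t_0\in N$, the last Pfaffian is read as zero, since two rows coincide.
So $\Pf(B'')\geq 0$.

We claim that $\Pf(B'')>0$ if $B''=B$ and there is a nonzero term. If that
term uses no restored entry, or if $t_0\notin N$, then Step 1 applies to
one of the summands in \eqref{step2}. Otherwise it pairs $b_0$ with some
$a\geq 3$ and $t_0$ with some $a'\geq 3$. Here $b_0=1$ is impossible, as it
would give $\theta>0$ and $b_0+t_0=1$, contrary to $B''=B$. So $b_0=2$.
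Pairing $b_0$ with $t_0$ and $a$ with $a'$ then gives a nonzero term of
$\Pf B'(P,N)$. The claim follows, and it proves the lemma for $\theta=0$.

\medskip
\noindent\textbf{Step 3.} Let $\theta>0$. The pairs $\{a,t\}$ with $a+t=1$
are disjoint. In each of them $a$ immediately precedes $t$, and
$B_{at}=\theta$. Therefore
$$\Pf(B)=\sum_E\theta^{|E|}\Pf(B''_E),$$
where $E$ runs over the sets of such pairs, and $B''_E$ is $B''$ with the
elements of these pairs deleted. Every summand is nonnegative.

Deleting such a pair preserves the existence of a nonzero term of
$\Pf(B)$. Indeed, suppose that a nonzero term pairs $a$ with $u\neq t$ and
$t$ with $a'$. Then $a'>a$, and so $B_{a'u}\neq0$. Hence Step 2 shows that
the summand in which $E$ contains all these pairs is positive. \qed

For example, let $P=\{4,6,8\}$ and $N=\{-3\}$. In the order $4,-3,6,8$ we
find $\Pf(B)=4\theta-1+4=4\theta+3$.

\section{Clifford's conjecture for skew partitions}

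Put $\xi_k=2p_k/k$ for odd $k>0$, and $\xi_k=0$ for all other integers
$k$. Let $\xi(z)=\sum_k\xi_kz^k$. We recall from
\cite[III.8]{macdonald} that $\sum_nq_nz^n=\exp\xi(z)$ and
$$Q_{(a,b)}=q_aq_b+2\sum_{m=1}^b(-1)^mq_{a+m}q_{b-m}\qquad(a>b>0).$$
In our notation, the formula of J\'ozefiak and Pragacz takes the following
form.

\begin{thm}[\cite{jp}]\label{thm-jp}
List $X(\lambda/\mu)$ in decreasing order. For $a>b$ in this set, let
$M_{ab}=Q_{(a,b)}$ if $b>0$ and $M_{ab}=q_{a+b}$ if $b\leq 0$. Then
$Q_{\lambda/\mu}$ is the Pfaffian of the skew-symmetric matrix $M$.
\end{thm}

For $a>b$ of the same parity, define
$$\omega(a,b)=\sum_{b\leq k<a}\xi_k\xi_{a+b-k}.$$
This is a nonzero polynomial for every even pair. For an outer pair it is
the coefficient of $z^{a+b}$ in $\xi(z)^2$. For a reduced set $Z$, let
\begin{equation}\label{F}
F_Z=\sum_\pi(-1)^{\cro(\pi)}\prod_{(a,b)\in\pi\ {\rm odd}}(-1)^b\xi_{a+b}
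\prod_{(a,b)\in\pi\ {\rm even}}\omega(a,b),
\end{equation}
where $\pi$ runs over the minimal matchings of $Z$. The weights of the odd
pairs are entries of the skew-symmetric matrix whose $(u,v)$ entry is
$\xi_{u+v}$ whenever $u$ is odd and $v$ is even, regardless of which is
larger.

\begin{lem}\label{lem-lead}
Let $X=X(\lambda/\mu)$. Then $\ldeg Q_{\lambda/\mu}\geq\rho(X)$, and only
the minimal matchings contribute to the part of degree $\rho(X)$ in
$\Pf(M)$. Let $\pi_0$ be a subset of a minimal matching which includes all
null pairs of $X$, and let $Z$ be the set of elements outside $\pi_0$.
Then the minimal matchings containing $\pi_0$ contribute $gF_Z$ to that
part, where $g\neq0$. If $\pi_0$ has only null pairs, then $g$ is a
constant.
\end{lem}

\pf The entry $M_{ab}$ is $0$ if $a+b<0$, and it is $1$ for a null pair.
Put $\epsilon_b=2(-1)^b$ for $b>0$ and $\epsilon_b=1$ for $b\leq0$. We
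claim that the part of lowest degree in $M_{ab}$ is $\epsilon_b\xi_{a+b}$
for an odd pair and $\frac12\epsilon_b\,\omega(a,b)$ for an even pair.

For $n>0$ we have $q_n=\xi_n+\frac12\sum_k\xi_k\xi_{n-k}+\cdots$, where the
omitted terms have degree at least three. This gives the claim except for
inner pairs. For an inner pair there is no term of degree one, and the
part of degree two is
$$\xi_a\xi_b-2(-1)^b\sum_{k<b}\xi_k\xi_{a+b-k}
+(-1)^b\sum_k\xi_k\xi_{a+b-k}=(-1)^b\omega(a,b).$$
The claim follows, and with it the first assertion of the lemma.

The minimal matchings containing $\pi_0$ are the unions of $\pi_0$ with
the minimal matchings of $Z$. In a matching of $Z$, each nonpositive
element is the smaller member of its pair. Hence $\prod\epsilon_b$ is a
fixed nonzero multiple of $\prod(-1)^b$. A minimal matching of $Z$ has
$\rho(Z)-|Z|/2$ even pairs, and the number of pairs of even elements minus
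the number of pairs of odd elements depends only on $Z$. Thus both numbers
are fixed, and the factors $\frac12(-1)^b$ of the even pairs have a
constant product. Now apply \eqref{split}. \qed

Call a pair \emph{ambiguous} if it belongs to some, but not all, of the
minimal matchings of $X(\lambda/\mu)$. We can now state our first main
result.

\begin{thm}\label{thm-main}
Suppose that at least one of the following conditions holds:
\begin{itemize}
\item[(1)] no ambiguous pair has sum $0$, $2$ or $4$;
\item[(2)] every ambiguous pair that contains a negative number is odd.
\end{itemize}
Then $\ldeg Q_{\lambda/\mu}=\srank(\lambda/\mu)$.
\end{thm}

\pf Let $\pi_0$ consist of the pairs common to all minimal matchings, and
let $Z$ be the set of the other elements. Under either condition no null
pair is ambiguous, so $\pi_0$ includes all null pairs by Proposition
\ref{prop-rho}. By that proposition and Lemma \ref{lem-lead}, it suffices
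to prove $F_Z\neq 0$. Every pair occurring in \eqref{F} is ambiguous.

We begin with an observation. Let $Y\subseteq Z$ have parity classes $P$
and $N$, with $|P|\geq|N|$. Among the matchings of $Y$ whose even pairs
consist of positive numbers, the cheapest are exactly those with no pair
inside $N$. Indeed, a pair inside $N$ forces a pair inside $P$, and these
two pairs can be replaced by two odd pairs. On the other hand, every
matching with no pair inside $N$ has cost $|P|$. The same argument applies
with ``nonnegative'' in place of ``positive''.

\medskip
\noindent\textbf{Case I.} Condition (1) holds. The $\xi_k$ with $k$ odd
and positive are algebraically independent. So we may take indeterminates
$y_6,y_8,\ldots$ and substitute
$$\xi(z)=-\frac z2\,\big(1-4z^2+4y_6z^4+4y_8z^6+\cdots\big)^{1/2}.$$
Each $\xi_k$ becomes a polynomial in the $y_n$, and
$$\xi(z)^2=\tfrac14z^2-z^4+y_6z^6+y_8z^8+\cdots.$$
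By condition (1), every outer pair $(a,b)$ in \eqref{F} now has weight
$y_{a+b}$. When all $y_n$ are zero, we have $\xi_1=-\frac12$ and
$\xi_k=d_{k-3}$ for $k\geq 3$. At that point
\begin{equation}\label{inner}
\omega(a,b)=\Omega(a,b)\quad(b\geq2),\qquad
\omega(a,1)=-\xi_a\xi_1=\tfrac12d_{a-3}\quad(a\geq5).
\end{equation}
The only other inner pair is $(3,1)$, which is excluded by condition (1).

Let $S$ be the outer set given by Lemma \ref{lem-ext}, and let
$Y=Z\setminus S$ have parity classes $P$ and $N$ as above. Collect the
monomials of $F_Z$ that have degree $|S|/2$ in the $y_n$ and whose indices
add up to the sum of $S$. They come exactly from the extremal matchings,
with the weights of all odd and inner pairs evaluated at $y=0$. The
extremal matchings are obtained by choosing, independently, a matching of
$S$ into outer pairs and a cheapest matching of $Y$ without outer pairs.
By \eqref{split}, the collected terms form, up to sign, a product of two
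sums.

Up to sign, the sum over the matchings of $S$ is a product of two
determinants $\det(y_{a+b})$, one for each parity. Their rows are the
positive elements of $S$ of that parity, and their columns are the
nonpositive ones. By condition (1), no nonzero term involves $y_2$ or
$y_4$. Both determinants are nonzero by Lemma \ref{lem-hankel}.

By the observation, the second sum runs over all matchings of $Y$ into odd
pairs and inner pairs inside $P$. The number of pairs of each kind is
fixed. Hence \eqref{inner} shows that this sum is $\pm\Pf(B_{1/2}(P,N))$.
It has a nonzero term, so it is nonzero by Lemma \ref{lem-pos}. Thus
$F_Z\neq 0$.

\medskip
\noindent\textbf{Case II.} Condition (2) holds. Apply the observation to
$Y=Z$. The minimal matchings of $Z$ are exactly its matchings into odd
pairs and pairs of nonnegative elements of $P$. Substitute
$\xi_k=d_{k-1}$. Then $\omega(a,b)=\Omega(a+2,b+2)$ for $b\geq0$, and
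$F_Z$ becomes
$$\pm\Pf\big(B_0(\{a+2:a\in P\},N)\big).$$
This is nonzero by Lemma \ref{lem-pos}. \qed

For $\mu=\emptyset$ there are no negative numbers, so condition (2) holds
and we recover the main theorem of \cite{cdty}. Condition (1) gives a test
that can be read directly from the parts.

\begin{cor}\label{cor-main}
Append a zero part to $\mu$ if $\ell(\lambda)+\ell(\mu)$ is odd. Suppose
that no part of $\lambda$ exceeds a part of $\mu$ by $0$, $2$ or $4$, and
that $1$ and $3$ are not both parts of $\lambda$. Then
$\ldeg Q_{\lambda/\mu}=\srank(\lambda/\mu)$.
\end{cor}

For fixed $\ell(\lambda)$ and $\ell(\mu)$, the shapes excluded by the
corollary lie on finitely many hyperplanes. Hence \eqref{main} holds for a
proportion $1-O(1/n)$ of such shapes with $\lambda_1\leq n$.

For example, the corollary applies to $(9,7)/(2,1)$, which has srank $3$.
The part of degree three in $Q_{(9,7)/(2,1)}=q_7q_6-q_8q_5$ is
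$\frac12\xi_7\xi_3^2-\xi_5^2\xi_3$. The leading monomial $\xi_7\xi_5\xi_1$
of the two products has cancelled.

Ambiguous null pairs cannot be allowed in either condition of Theorem
\ref{thm-main}. The shape $(8,7,5)/(7,5)$ has srank $2$ and three minimal
matchings, whose only even pair is $(8,0)$. They contribute
$$(\xi_7\xi_1+\xi_5\xi_3)-\xi_7\xi_1-\xi_5\xi_3=0$$
in degree two. Both this example and the example $(4,3)/(3)$ of
\cite{cdty} have common parts. We have not been able to remove the sums
$2$ and $4$ from condition (1), and we leave the following statement open.

\begin{con}\label{conj}
If $\lambda$ and $\mu$ have no common part, then
$\ldeg Q_{\lambda/\mu}=\srank(\lambda/\mu)$.
\end{con}

\section{The srank and dilated skew partitions}

In this section we express the srank of an arbitrary skew partition as the
lowest degree of a single skew $Q$-function.

\begin{thm}\label{thm-dil}
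For every skew partition $\lambda/\mu$ and every odd $r\geq 3$,
$$\ldeg Q_{r\lambda/r\mu}=\srank(r\lambda/r\mu)=\srank(\lambda/\mu).$$
\end{thm}

\pf Let $X=X(\lambda/\mu)$. Then $X(r\lambda/r\mu)=rX$, and multiplication
by $r$ preserves matchings and their costs. Proposition \ref{prop-rho}
gives the second equality. By Lemma \ref{lem-lead}, it remains to show
that the part $H$ of degree $\rho(X)$ in $Q_{r\lambda/r\mu}$ is nonzero.

Take indeterminates $u,v,y_1,y_3,\ldots$. For odd $k\geq 1$ substitute
$$\xi_{rk}=y_k,\qquad \xi_{rk-2}=\xi_{rk+2}=uv^kd_{k-1},$$
and set all other $\xi_j$ equal to zero. This is consistent, because
$r-2$, $r$ and $r+2$ are distinct modulo $2r$. The indices in a product
occurring in $\omega(ra,rb)$ add up to a multiple of $2r$. So in a nonzero
product their residues are $r$ and $r$, or $r-2$ and $r+2$. The inequality
$rb\leq rk+2<ra$ means $b\leq k<a$, while $rb\leq rk-2<ra$ means
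$b<k\leq a$. The map $k\mapsto a+b-k$ exchanges these two ranges.
Therefore
$$\omega(ra,rb)=2u^2v^{a+b}\,\bar\omega(a,b)+(\mbox{terms free of }u),$$
where
$$\bar\omega(a,b)=\sum_{b\leq k<a}d_{k-1}d_{a+b-k-1}.$$

In a minimal matching of $X$, the number of even pairs minus the number of
null pairs is $\rho(X)-|X|/2$. Hence the largest possible power of $u$ in
$H$ comes only from the minimal matchings containing all null pairs. Let
$Z$ be $X$ with its null pairs deleted. By Lemma \ref{lem-lead}, the
coefficient of this power is a nonzero constant times
\begin{equation}\label{top}
\sum_\pi(-1)^{\cro(\pi)}\prod_{(a,b)\in\pi\ {\rm odd}}(-1)^by_{a+b}
\prod_{(a,b)\in\pi\ {\rm even}}v^{a+b}\,\bar\omega(a,b),
\end{equation}
where $\pi$ runs over the minimal matchings of $Z$.

Let $S$ be the set given by Corollary \ref{cor-ext}, let $s$ be its sum,
and let $S_0$ and $S_1$ be its parity classes. The matchings contributing
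to the coefficient of $v^s$ in \eqref{top} consist of arbitrary matchings
of $S_0$ and $S_1$, together with an arbitrary matching of $Z\setminus S$
into odd pairs. By \eqref{split}, that coefficient is
$$\pm\det(y_{a+b})\,\Pf(A_0)\,\Pf(A_1).$$
In the determinant, $a$ runs over the even and $b$ over the odd elements
of $Z\setminus S$. It is nonzero by Lemma \ref{lem-hankel}. The
skew-symmetric matrix $A_i$ is indexed by $S_i$ and has the entry
$\bar\omega(a,b)$ for $a>b$.

For $a>b$ in $S_i$ we have $a+b\neq 0$. The definition of $\Omega$ and the
Catalan recurrence give
$$\bar\omega(a,b)=\begin{cases}\Omega(a+2,b+2),& b>0,\\
d_{a+b},& b\leq 0<a,\\ 0,& a\leq 0.\end{cases}$$
Thus $\Pf(A_i)=\pm\Pf(B_0(P,N))$, where
$$P=\{a+2: a\in S_i,\ a>0\},\qquad N=\{b+1: b\in S_i,\ b\leq 0\}.$$
Since $S_i$ has a matching, this Pfaffian has a nonzero term. It is
nonzero by Lemma \ref{lem-pos}, and hence $H\neq0$. \qed

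For example, $(4,3)/(3)$ has srank $2$, whereas $Q_{(4,3)/(3)}=2p_1^4$.
After dilation by $3$ we obtain $Q_{(12,9)/(9)}=q_9q_3-q_{12}$, whose part
of lowest degree is
$$-\frac4{11}\,p_{11}p_1-\frac4{35}\,p_7p_5.$$
The same shape shows that Theorem \ref{thm-dil} fails for $r=1$. It fails
for even $r$ as well, since the partition $(1)$ has srank $1$ and
$\ldeg q_r=2$. The range of $r$ in the theorem is therefore best possible.

\end{document}
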